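\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,float}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fin}{\mathsf{f}}
\newcommand{\free}[1]{\mathsf{Free}(#1)}
\newcommand{\bx}{\mathrm{Box}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\begin{document}

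\title{Computable categoricity in $\Sigma$-small classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C57, 03D45; Secondary 05C63, 06A05}
\keywords{Computable categoricity, computable dimension, $\Sigma$-small,
colored linear orders, cographs}

\begin{abstract}
A class of countable structures is $\Sigma$-small if the tuples in its members
have only countably many existential types. Montalb\'an conjectured that, on a
cone, every computably categorical member of such a class is relatively
computably categorical. We refute this conjecture. Relative to every oracle there
are counterexamples among the $3$-colored linear orders and among the cographs,
and in both classes computable categoricity is $\Pi^0_4$-hard. We also exhibit a
$\Sigma$-small class of colored trees that realizes every finite computable
dimension relative to every oracle. In contrast, the conjecture is true for
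structures with a decidable existential diagram. As an application, we determine
the finite graphs $\G$ for which the two notions of categoricity agree on the
graphs with no induced copy of $\G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a computable structure $\A$, its \emph{computable dimension} is the number
of its computable copies up to computable isomorphism. If this number is $1$, then
$\A$ is \emph{computably categorical}, and if it remains $1$ relative to every
oracle, then $\A$ is \emph{relatively computably categorical}. The relative notion
has a syntactic characterization~\cite{AKMS,Chisholm} and a $\Sigma^0_3$ index
set~\cite{DKLT}. The plain notion behaves much worse. Goncharov showed that the
two notions differ~\cite{Gon77} and that every finite dimension
occurs~\cite{Gon80}, and the index set of computable categoricity is
$\Pi^1_1$-complete~\cite{DKLLMT}.

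None of this happens for linear orders and Boolean algebras~\cite{GD,Remmel},
equivalence structures~\cite{CCHM}, or trees in which each node has finitely many
predecessors~\cite{LMMS,Miller}. In these classes the only dimensions are $1$ and
$\omega$, and the two notions of categoricity agree. The latter is called the
\emph{categoricity property}. These classes are also \emph{$\Sigma$-small}: the
tuples in their members have only countably many existential types. In his 2014
ICM paper, Montalb\'an proposed $\Sigma$-smallness as the reason for their good
behavior. We state his conjecture in our own words.

\begin{conjecture}[Montalb\'an~\cite{ICM}]
Every $\Sigma$-small class has the categoricity property on a cone, that is,
relative to every oracle that computes some fixed set.
\end{conjecture}

The cone is needed because the copies of any single structure form a
$\Sigma$-small class. The categoricity property is known to fail for algebraic
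fields~\cite{HKMS} and torsion abelian groups~\cite{MN}, where computable
categoricity is $\Pi^0_4$-complete. These classes are not $\Sigma$-small, since
their existential theories code arbitrary sets of primes.

Our starting point is recent work of Cipriani, Fokina, Harrison-Trainor, Ko and
Rossegger~\cite{CFHKR} on the class $\free\G$ of countable graphs with no induced
copy of a finite graph $\G$. Using a method of Richter~\cite{Richter} and
Montalb\'an~\cite{Within}, they deduce from a labeled well-quasi-ordering theorem
that the class $\free{\PP_4}$ of \emph{cographs} is $\Sigma$-small. Here $\PP_n$
is the path on $n$ vertices. Yet cographs are built along arbitrary labeled chains
and trees. We exploit this combination. In such a class the well-quasi-ordering
bounds the number of existential types whatever we build, while the chains and
trees leave room for an infinite-injury construction. We obtain the following,
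where the first two items hold relative to every oracle.
\begin{itemize}
\item The conjecture is false. There are a $3$-colored linear order and a cograph
that are computably categorical but not relatively so. In both classes the index
set of computable categoricity is $\Pi^0_4$-hard (Theorem~\ref{thm:main}).
\item The $\Sigma$-small class of $3$-colored planar trees has members of every
finite computable dimension (Theorem~\ref{thm:dimension}).
\item The conjecture is true for structures whose existential diagram is
decidable (Theorem~\ref{thm:decidable}).
\end{itemize}
The classes in the first two items are universally axiomatized in finite
relational languages, so restricting the conjecture to simply axiomatized classes
does not repair it. We also obtain a dichotomy for the classes $\free\G$
(Theorem~\ref{thm:dichotomy}). As Table~\ref{table} shows, for these classes the
categoricity property is governed by the complexity of isomorphism.

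\begin{table}[H]
\centering
\begin{tabular}{|l|c|c|c|}\hline
 & $\Sigma$-small & On top for Borel red. & Categoricity property\\ \hline
$\free\G\subsetneq\free{\PP_4}$ & yes & no & yes\\ \hline
$\free\G=\free{\PP_4}$ & yes & yes & no\\ \hline
$\free\G\not\subseteq\free{\PP_4}$ & no & yes & no\\ \hline
\end{tabular}
\caption{\label{table}The first two properties were determined in~\cite{CFHKR}.
The last column holds relative to every oracle.}
\end{table}

Our constructions follow the usual plan of waiting for an opposing copy to catch
up before changing the structure, as in~\cite{Gon80,DKLLMT}. Ordinarily the
opponent is controlled by attaching to elements finite configurations that occur
nowhere else. In our classes every finite configuration may reappear elsewhere.
We control the opponent by the way the structure grows instead. With three colors
one can always insert a point whose color differs from those of both neighbors,
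and then the old order embeds into the new one in exactly one way. This move is
not always available with two colors.

\begin{question}
Do the $2$-colored linear orders have the categoricity property?
\end{question}

Section~\ref{sec:prel} introduces our classes and the lemma on unique embeddings.
Section~\ref{sec:simple} contains the positive result. The conjecture is refuted
in Section~\ref{sec:complex}, and finite dimension is treated in
Section~\ref{sec:dimension}.

\section{Notation and background}\label{sec:prel}

Languages are finite and relational, and structures are countable. We allow a
computable structure to have a c.e.\ domain, since enumerating the domain gives a
computably isomorphic structure on $\omega$. The \define{existential type} of a
tuple is the set of finitary existential formulas that it satisfies.

\begin{definition}
An $X$-computable structure is \define{$X$-categorical} if any two of its
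$X$-computable copies are $X$-computably isomorphic. It is \define{relatively
$X$-categorical} if it is $Y$-categorical for all $Y\geq_T X$. A class has the
\define{categoricity property relative to $X$} if all of its $X$-categorical
members are relatively $X$-categorical.
\end{definition}

A structure $\A$ is \define{$\exists$-atomic over} a finite tuple $\bar a$ if
every orbit of $\mathrm{Aut}(\A,\bar a)$ on tuples is defined by an existential
formula with parameters $\bar a$. We use the following theorem.

\begin{theorem}[\cite{AKMS,Chisholm}]\label{thm:scott}
An $X$-computable structure $\A$ is relatively $X$-categorical if and only if, for
some $\bar a$, there is an $X$-c.e.\ set of existential formulas over $\bar a$
that define exactly the orbits of $\mathrm{Aut}(\A,\bar a)$ on tuples.
\end{theorem}

For $k\in\{1,2\}$, let $\LL_k$ be the class of linear orders in which every point
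$x$ has a \define{color} $(h(x),\ell(x))\in\{0,1,2\}\times\mathbb Z/k\mathbb Z$,
given by unary predicates. We call $h(x)$ the \define{hue} and $\ell(x)$ the
\define{label} of $x$. Thus $\LL_1$ is the class of $3$-colored linear orders.
The class $\LL_2$ is needed only for the application to cographs. A \define{gap}
is a pair of consecutive points. A \define{shuffle} is a nonempty member of
$\LL_k$ without endpoints in which every color is dense. By back-and-forth, any
two computable shuffles in $\LL_k$ are computably isomorphic.

Consider a finite rooted tree in which each internal node has a left and a right
child and each leaf has a hue. A \define{cone} is the set of leaves descending
from a node. We regard the set of leaves as a structure with the left-to-right
order, the hues, and the ternary relation ``$z$ is in the least cone containing
$x$ and $y$''. Let $\TT$ be the class of structures all of whose nonempty finite
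substructures have this form. We call its members \define{$3$-colored planar
trees}, or just \define{trees}. Each of them expands a member of $\LL_1$.

\begin{proposition}\label{prop:small}
The classes $\LL_k$, $\TT$ and $\free{\PP_4}$ are $\Sigma$-small.
\end{proposition}
\begin{proof}
For cographs this is~\cite[Theorem 3.5]{CFHKR}, and the same argument applies to
the other classes. The existential type of $\bar a$ in $\A$ is determined by the
set of finite structures with a distinguished tuple that embed into
$(\A,\bar a)$. Regard the distinguished entries as additional colors. By the
theorems of Higman~\cite{Higman} and Kruskal~\cite{Kruskal}, finite words and
finite planar binary trees over a finite set of colors are well-quasi-ordered by
embeddability. A downward closed set is therefore determined by the finitely many
minimal elements of its complement, so there are only countably many such sets.
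\end{proof}

\begin{definition}
An extension $Z\subseteq Z'$ of finite members of $\LL_k$ or $\TT$ is
\define{safe} if each point of $Z'\setminus Z$ differs in hue from the nearest
point of $Z$ on its left and from the nearest point of $Z$ on its right, whenever
these exist.
\end{definition}

\begin{lemma}\label{lem:copy}
If $Z\subseteq Z'$ is safe, then the inclusion is the only embedding of $Z$ into
$Z'$. Consequently, let $(Z_t)$ and $(I_t)$ be computable increasing chains of
finite structures such that, for all $t$, $Z_t\subseteq Z_{t+1}$ is safe and
$Z_t\cong I_t$. Then $\bigcup_t Z_t$ and $\bigcup_t I_t$ are computably
isomorphic.
\end{lemma}
\begin{proof}
Let $Z=\{z_1<\dots<z_m\}$ and let $g:Z\to Z'$ be an embedding. No point below
$z_1$ has the hue of $z_1$, and no point strictly between $z_{i-1}$ and $z_i$ has
the hue of $z_i$. By induction, $g(z_i)\geq z_i$ for all $i$. Symmetrically,
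$g(z_i)\leq z_i$. For the second claim, find isomorphisms $f_t:Z_t\to I_t$. Then
$f_{t+1}^{-1}\circ f_t$ embeds $Z_t$ into $Z_{t+1}$, so it is the inclusion, and
$f_t\subseteq f_{t+1}$.
\end{proof}

A \define{run} is a maximal convex set of points of one hue. For $n\geq2$, an
\define{$n$-marker} is a tuple of $kn+2$ consecutive points whose middle $kn$
points form a run. For trees we take $k=1$.

For the class under discussion, fix uniformly computable chains
$\B_{e,0}\subseteq\B_{e,1}\subseteq\cdots$ of finite members such that every
computable member is $\B_e=\bigcup_s\B_{e,s}$ for some $e$. A tuple is an
$n$-marker in $\B_e$ if and only if it is one in $\B_{e,s}$ for all large $s$, and
a tuple that ceases to be a marker never becomes one again. Order tuples by their
numerical codes. Then, if $\B_e$ has an $n$-marker, the least $n$-marker of
$\B_{e,s}$ is eventually the least $n$-marker of $\B_e$.

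\section{Structures for which categoricity is simple}\label{sec:simple}

Goncharov~\cite{Gon75} proved that the two notions of categoricity agree for
structures with a decidable $\forall\exists$-diagram, and Kudinov~\cite{Kudinov}
showed that a decidable existential diagram is not enough. We adapt Goncharov's
argument to show that, on a cone, $\Sigma$-smallness makes up for the missing
quantifier.

\begin{theorem}\label{thm:decidable}
For every $\Sigma$-small class $\K$ there is an oracle $X_0$ with the following
property. If $X\geq_T X_0$, and $\A\in\K$ is $X$-categorical and has an
$X$-computable existential diagram, then $\A$ is relatively $X$-categorical.
\end{theorem}
\begin{proof}
List the existential types of tuples in members of $\K$ as $p_0,p_1,\dots$, and
let $X_0=(\bigoplus_i p_i)'$. We may assume that $\A$ has domain $\omega$. All
formulas in this proof are existential.

Suppose first that $\A$ is $\exists$-atomic over $\bar a$. A satisfiable formula
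$\theta(\bar a,\bar y)$ defines an orbit if and only if, whenever
$\theta\wedge\psi$ and $\theta\wedge\psi'$ are satisfiable over $\bar a$, so is
$\theta\wedge\psi\wedge\psi'$. This condition is $\Pi^0_1$ in the type of
$\bar a$, so $X_0$ decides it and Theorem~\ref{thm:scott} applies. It remains to
assume that $\A$ is $\exists$-atomic over no tuple, and to build an
$X$-computable copy $\B$ such that no $\varphi_e^X$ is an isomorphism $\B\to\A$.

Our assumption implies the following (compare~\cite{Robuster}).
\begin{itemize}
\item[$(*)$] For every $\bar a$ there is $\bar d$ such that, for each $\theta$
true of $\bar a\bar d$, some $\psi$ false of $\bar a\bar d$ satisfies
$\A\models\exists\bar y\,(\theta\wedge\psi)(\bar a,\bar y)$.
\end{itemize}
Indeed, suppose that $(*)$ fails for $\bar a$, and work over $\bar a$. Each
$\bar d$ satisfies a formula $\theta_{\bar d}$ such that the type of any solution
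$\bar c$ is contained in that of $\bar d$. Then $\bar d$ satisfies
$\theta_{\bar c}$, so the two types are equal. Using the formulas
$\exists y\,\theta_{\bar d d}$, we see that equality of types has the
back-and-forth property. Hence $\theta_{\bar d}$ defines the orbit of $\bar d$, a
contradiction.

\step{Construction.}
Let $\psi_{i,j,\theta}$ be the least formula $\psi(\bar x,\bar y)\notin p_j$ with
$\exists\bar y(\theta\wedge\psi)\in p_i$. The oracle $X_0$ decides whether it
exists and, if so, finds it. At stage $s$ we have a finite structure $\B_s$ on an
initial segment of $\omega$ and an embedding $f_s:\B_s\to\A$ whose range contains
$0,\dots,s-1$. For $e\leq s$, let $\bar b_e$ be the shortest initial segment of
$\omega$ whose image contains $0,\dots,e-1$. For $\bar d$ in $\B_s$, let
$\theta(\bar x,\bar y)$ say that $\bar b_e\bar d\mapsto\bar x\bar y$ extends to an
embedding of $\B_s$. We say that $e$ requires attention if it has not yet acted
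and, for some $\bar d$ of length at most $s$ and some $i,j\leq s$, the formula
$\psi=\psi_{i,j,\theta}$ exists, $\varphi^X_{e,s}$ converges on $\bar b_e\bar d$,
and
\[
\A\models\neg\psi(\varphi_e^X(\bar b_e\bar d))\ \wedge\
\exists\bar y\,(\theta\wedge\psi)(f_s(\bar b_e),\bar y).
\]
The least such $e$, if any, acts. It replaces $f_s$ by an embedding of $\B_s$ that
agrees with $f_s$ on $\bar b_e$ and sends $\bar b_e\bar d$ to a solution of
$\psi$, and it adds to $\B_s$ preimages of witnesses for $\psi$. In any case, we
end the stage by adding any missing preimages of $0,\dots,s$.

\step{Verification.}
Each $e$ acts at most once, and an action by $e'\geq e$ changes neither $\bar b_e$
nor its image. So the maps $f_s$ converge to an isomorphism from
$\B=\bigcup_s\B_s$ onto $\A$. Suppose that $\varphi_e^X$ is also an isomorphism.
Then $e$ never acts, since otherwise $\varphi_e^X$ would not preserve $\psi$.
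Apply $(*)$ in $\B$ to the final value of $\bar b_e$ to obtain $\bar d$, and let
$p_i$ and $p_j$ be the types of $\bar b_e$ and $\bar b_e\bar d$. These witness
that $e$ requires attention at all large stages. So $e$ acts, a contradiction.
\end{proof}

\section{\texorpdfstring{$\Sigma$}{Sigma}-small classes in which categoricity is
complex}\label{sec:complex}

From now on we give the constructions for the empty oracle. They relativize
without change. On a first reading of the next proof one may take $k=1$ and ignore
the reserved pairs, which are used only for the index set.

\begin{theorem}\label{thm:orders}
Let $k\in\{1,2\}$. From an index for a uniformly c.e.\ sequence $(V_m)_{m\in\omega}$
one can compute an index for a computable $\A\in\LL_k$ such that:
\begin{enumerate}
\item[(a)] $\A$ is computably categorical if and only if every $V_m$ is cofinite;
\item[(b)] $\A$ is not $\exists$-atomic over any finite tuple;
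\item[(c)] if $k=2$, then between any two points with the same label there is a
point with the other label.
\end{enumerate}
\end{theorem}

\begin{proof}
We build finite orders $\A_0\subseteq\A_1\subseteq\cdots$ in which every gap
$(x,y)$ satisfies $\ell(y)=\ell(x)+1$. This gives (c). The order $\A_0$ has two
points $\bot<\top$ of different hues, and all later points lie between them. To
\define{fill} a gap $(x,y)$ with \define{weight} $n$ is to insert $kn$ points into
it, all of the least hue other than $h(x)$ and $h(y)$, with the labels that
maintain the condition above. Filling any set of gaps simultaneously is a safe
extension.

\step{Nodes and zones.}
A \define{node} is a string in $\{\infty,\fin\}^{<\omega}$. We say that $\sigma$
is \define{left} of $\tau$, and $\tau$ is \define{right} of $\sigma$, if
$\rho\infty\subseteq\sigma$ and $\rho\fin\subseteq\tau$ for some $\rho$. At any
time finitely many nodes \define{own} a marker, and the set of owners is closed
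under initial segments. Initially there are no owners.

The \define{zone} of the root is $[\bot,\top]$. If $\sigma$ has zone $[a,b]$ and
owns a marker, then the first and last points $u,v$ of the marker will satisfy
$a<u<v<b$. We give $\sigma\infty$ the zone $[a,u]$ and $\sigma\fin$ the zone
$[v,b]$. So distinct owners have disjoint markers, and if $\sigma$ is left of
$\tau$, then the zone of $\sigma$ lies below that of $\tau$. When $|\sigma|$ is
odd, $\sigma\fin$ is never visited, and we call its zone the \define{yard} of
$\sigma$. Such an owner keeps a list $g_0,g_1,\dots$ of \define{reserved} pairs in
its yard, which is empty at first.

\step{Stage $s+1$.}
Visit the root. From a visited node $\sigma$ that owns a marker, continue as
follows.
\begin{itemize}
\item Suppose that $|\sigma|=2e$ and that $\sigma$ owns an $n$-marker with last
point $v$. Visit $\sigma\infty$ if $\B_{e,s}$ has an $n$-marker and the last point
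$w$ of the least one satisfies
\begin{equation}\label{eq:test}
\{x\in\A_s:x\leq v\}\cong\{x\in\B_{e,s}:x\leq w\}.
\end{equation}
Otherwise visit $\sigma\fin$.
\item Suppose that $|\sigma|$ is odd. If some gap has both points in the interior
of the yard and above all points in the list of $\sigma$, append the leftmost such
gap to the list. In any case, visit $\sigma\infty$.
\end{itemize}
We reach a node $\delta$ that owns no marker. Let $[a,b]$ be its zone. All nodes
right of $\delta$ lose their markers and lists. A gap is \define{protected} if,
for some $\sigma$ with $\sigma\infty\subseteq\delta$, either it lies in the marker
of $\sigma$, or $|\sigma|=2m+1$ and it is the pair $g_j$ of $\sigma$ for some
$j\notin V_{m,s}$.

Obtain $\A_{s+1}$ by filling every unprotected gap in $[a,\top]$ with weight $1$,
with one exception. If some gap has both points strictly between $a$ and $b$, fill
the leftmost such gap with weight $s+2$, and let $\delta$ own the resulting
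$(s+2)$-marker. Note that no gap in $[a,b]$ is protected. Let $\A=\bigcup_s\A_s$.

\step{Markers are unique.}
A marker that is still owned after stage $s+1$ is new, or is protected, or lies in
$[\bot,a]$. So none of its gaps is filled. A marker that is lost at this stage
lies above $a$ and has no protected gap, so its run is cut into single points.
Each run of $\A_{s+1}$ is either part of a run of $\A_s$ or the set of points
inserted into one gap. By induction, the runs of $\A_s$ of length greater than $k$
are exactly the middle parts of the owned markers. Each weight $n\geq2$ is used at
most once. Hence $\A$ has at most one $n$-marker for each $n$.

\step{The true path.}
Call $\sigma$ \define{true} if it is visited infinitely often and $\delta$ is left
of $\sigma$ only finitely often. The root is true. Suppose that $\sigma$ is true
and that its proper initial segments own permanent markers. Then the endpoints of
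its zone are eventually fixed, and it loses a marker only finitely often. Each
visit at which it has no marker fills all gaps of its zone. So after at most three
further visits it owns a permanent marker. The leftmost successor of $\sigma$ that
is visited infinitely often is then true. Thus there is a true node of each
length, and each owns a permanent marker. In particular, $\A$ has infinitely many
gaps.

\step{Intervals without gaps are shuffles.}
Suppose that $x<y$ and that $[x,y]$ contains no gap of $\A$. Then every gap of any
$\A_s$ inside $[x,y]$ is eventually filled. Take one, with left point $z$, and let
$z'$ be the leftmost point inserted when it is filled. The gap $(z,z')$ is later
filled with the hue other than $h(z)$ and $h(z')$. If $z''$ is the rightmost point
so inserted, then $(z'',z')$ is later filled with hue $h(z)$. These three fillings
use all three hues, each with all labels. The same holds in every subinterval, so
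the open interval from $x$ to $y$ is a shuffle.

\step{Proof of (b).}
Fix $\bar a$. Choose a monotone sequence of pairwise disjoint gaps $(x_i,y_i)$,
which by symmetry we assume to be increasing. Let
$J=\{z:z<x_i\text{ for some }i\}$. Choose $i$ so large that $\{z\in J:z\geq x_i\}$
contains no entry of $\bar a$ and all of its colors occur cofinally in $J$.
Suppose that an existential formula holds of $\bar a x_iy_i$, and let $F$ consist
of this tuple and witnesses for the formula. Move the points of $F\cap J$ that are
at least $y_i$ to points of $J$ above $y_i$, preserving order and colors, and fix
the rest of $F$. This is an embedding of $F$. So the formula holds of
$\bar a x_iy'$ for some $y'>y_i$, and $(x_i,y')$ is not a gap. Hence the orbit of
$(x_i,y_i)$ over $\bar a$ is not existentially definable.

\step{Proof of (a) when every $V_m$ is cofinite.}
Let $\B_e\cong\A$, and let $\sigma$ be the true node of length $2e$. Suppose that
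its permanent marker is an $n$-marker with last point $v$. Then $\B_e$ has a
unique $n$-marker, with last point $w$, and every isomorphism sends $v$ to $w$. We
consider only stages so late that $\sigma$ has its permanent marker, $\delta$ is
never again left of $\sigma$, and the least $n$-marker of $\B_{e,s}$ has settled.

Let $D_s=\{x\in\A_s:x\leq v\}$. If $\sigma\infty$ is not visited at stage $s+1$,
then $\delta$ extends $\sigma\fin$ or is right of $\sigma$. So $a\geq v$ and
$D_{s+1}=D_s$. Suppose that $\sigma\infty$ were visited only finitely often. Then
$[\bot,v]$ would be finite. It is isomorphic to $\{x\in\B_e:x\leq w\}$, so
\eqref{eq:test} would hold for all large $s$, a contradiction.

Let $s_0+1<s_1+1<\cdots$ be the late stages at which $\sigma\infty$ is visited.
Then $D_{s_{t+1}}=D_{s_t+1}$ is a safe extension of $D_{s_t}$, and \eqref{eq:test}
holds for every $s_t$. Lemma~\ref{lem:copy} gives a computable isomorphism from
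$[\bot,v]$ onto $\{x\in\B_e:x\leq w\}$.

A gap of $\A$ in $[v,\top]$ must be protected at stage $s_t+1$ for all large $t$.
Only proper initial segments of $\sigma$ protect gaps in $[v,\top]$ at these
stages. So the gap lies in one of their markers, or is a pair $g_j$ of such a node
of length $2m+1$ with $j\notin V_m$. There are finitely many such gaps. Thus
$[v,\top]$ is cut by finitely many points into shuffles. Fix the images of these
points under some isomorphism $\A\to\B_e$, and match the shuffles computably. This
completes a computable isomorphism $\A\to\B_e$.

\step{Proof of (a) when some $V_m$ is coinfinite.}
Let $\sigma$ be the true node of length $2m+1$, and let $v$ be the last point of
its permanent marker. Once it has this marker, its yard changes only when $\sigma$
is visited, and then all gaps of the yard are filled except the $g_j$ with
$j\notin V_{m,s}$. So its final list $g_j=(u_j,v_j)$ is infinite and computable,
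and the gaps of $\A$ in the yard are exactly the $g_j$ with $j\notin V_m$. Every
automorphism of $\A$ fixes $v$, and hence fixes these gaps, which are the first
$\omega$ gaps above $v$.

Uniformly in $j$, build a computable order $C_j$ on new points as follows. Build a
shuffle, except that one distinguished pair with the colors of $g_j$ is kept
consecutive. Whenever some $\varphi_e$ with $e\leq j$ is seen to send $g_j$ to the
distinguished pair, abandon that pair and distinguish a pair of new points. This
happens at most $j+1$ times. If $j$ enters $V_m$, stop distinguishing any pair. If
$j\in V_m$, then $C_j$ is a shuffle. Otherwise it consists of a pair $g_j'$
between two shuffles, and no $\varphi_e$ with $e\leq j$ sends $g_j$ to $g_j'$.

Let $\B$ be the computable order obtained from $\A$ by inserting each $C_j$
immediately after $u_j$. The gaps in its yard are exactly the $g'_j$ with
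$j\notin V_m$. In both $\A$ and $\B$, the interval between $v$ and the first of
these gaps and the intervals between successive ones are shuffles. Hence there is
an isomorphism $\A\to\B$ that sends $g_j$ to $g_j'$ for $j\notin V_m$, and fixes
the points that are at most $v$ or above all $u_j$. Every isomorphism $\A\to\B$
agrees with this one on these $g_j$. Taking $j\geq e$ outside $V_m$, we see that
$\varphi_e$ is not an isomorphism.
\end{proof}

To pass to cographs we use the sums over labeled chains of~\cite{HPW}, as
described in~\cite[Section 2]{CFHKR}. For $c\in\{0,1,2\}$, let $\HH_{c,1}$ be the
disjoint union of cliques of sizes $3+c$ and $8-c$, and let $\HH_{c,0}$ be its
complement. These are six pairwise nonisomorphic cographs with $11$ vertices.
Given $\A\in\LL_2$, let $\Phi(\A)$ be the graph with a \define{summand}
$\HH_x\cong\HH_{h(x),\ell(x)}$ for each $x\in\A$. For $x<y$, put all edges between
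$\HH_x$ and $\HH_y$ if $\ell(x)=1$, and none if $\ell(x)=0$.

\begin{lemma}\label{lem:cograph}
The graph $\Phi(\A)$ is a cograph. If $\A$ is $Y$-computable and satisfies
Theorem~\ref{thm:orders}(c), then $\Phi(\A)$ is $Y$-categorical if and only if
$\A$ is.
\end{lemma}
\begin{proof}
Let $S$ be a finite set of vertices that meets at least two summands, and let $x$
be least such that $S$ meets $\HH_x$. Then $S\cap\HH_x$ is joined to all of
$S\setminus\HH_x$ if $\ell(x)=1$, and to none of it if $\ell(x)=0$. So $S$ does
not induce $\PP_4$, which is connected and has a connected complement. Thus
$\Phi(\A)$ is a cograph.

Nor does $S$ induce any $\HH_{c,1}$. If it did, then it would be disconnected, so
$\ell(x)=0$ and $S\cap\HH_x$ would contain a component of $S$. That component
contains a triangle, whereas $\HH_x$ is bipartite. Taking complements, $S$ does
not induce any $\HH_{c,0}$ either. Hence the summands are exactly the sets of
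vertices that induce one of the six graphs.

In any copy $\HH$ of $\Phi(\A)$ we can therefore find, computably in $\HH$, the
summand of each vertex and its color. Two summands with different labels are
joined if and only if the smaller has label $1$, so we can compute their order. To
compare two summands with the same label, we search for one with the other label
between them, which exists by (c). This gives a copy $\Psi(\HH)$ of $\A$ and an
isomorphism $\Phi(\Psi(\HH))\cong\HH$, both computable in $\HH$. Likewise
$\Psi(\Phi(\B))\cong\B$ computably in $\B$, for every copy $\B$ of $\A$. Both
$\Phi$ and $\Psi$ send $Y$-computably isomorphic $Y$-computable copies to
$Y$-computably isomorphic ones, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\K$ be the class of $3$-colored linear orders or the class of cographs. Then
$\K$ is $\Sigma$-small, and for every oracle $X$:
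\begin{enumerate}
\item[(i)] some member of $\K$ is $X$-categorical but not relatively
$X$-categorical;
\item[(ii)] the set of indices of the $X$-categorical members of $\K$ is
$\Pi^0_4(X)$-hard.
\end{enumerate}
In particular, Montalb\'an's conjecture is false.
\end{theorem}
\begin{proof}
The class is $\Sigma$-small by Proposition~\ref{prop:small}. For colored orders,
apply Theorem~\ref{thm:orders} relative to $X$ with $k=1$. Taking $V_m=\omega$ for
all $m$ gives (i), by Theorem~\ref{thm:scott}. Cofiniteness of $X$-c.e.\ sets is
$\Sigma^0_3(X)$-complete, so every $\Pi^0_4(X)$ set has the form
$\{i:V_{i,m}\text{ is cofinite for all }m\}$ for uniformly $X$-c.e.\ sets
$V_{i,m}$. This gives (ii). For cographs, take $k=2$ and apply
Lemma~\ref{lem:cograph} to each $Y\geq_T X$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\G$ be a finite graph. Then these conditions are equivalent:
\begin{enumerate}
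\item[(i)] $\free\G$ has the categoricity property relative to every oracle;
\item[(ii)] $\free\G$ has the categoricity property relative to some oracle;
\item[(iii)] $\G$ is a proper induced subgraph of $\PP_4$;
\item[(iv)] $\free\G$ is not on top for Borel reducibility.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (iii) says that $\G$ is an induced subgraph of $\PP_3$ or of its
complement, so it is equivalent to (iv) by~\cite[Theorem 4.15]{CFHKR}. If it
holds, then the members of $\free\G$ are disjoint unions of cliques or complements
of such graphs. So (i) follows by relativizing the theorem that equivalence
structures have the categoricity property~\cite{CCHM}. Clearly (i) implies (ii).

Suppose that (iii) fails. If $\G=\PP_4$, then (ii) fails by
Theorem~\ref{thm:main}. Otherwise, by~\cite[Theorem 4.14]{CFHKR}, the class
$\LL_1$ reduces to $\free\G$ by a computable functor with an effective
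pseudo-inverse. As in Lemma~\ref{lem:cograph}, such a functor preserves and
reflects $Y$-categoricity for every $Y$. So again (ii) fails.
\end{proof}

\begin{question}
Is the index set of the computably categorical cographs $\Pi^0_4$?
\end{question}

\section{\texorpdfstring{$\Sigma$}{Sigma}-small classes with finite computable
dimensions}\label{sec:dimension}

We now build $n$ trees at once. While a node waits for its opponent, each tree
displays the current versions of a certain part of all $n$ trees, so the trees are
isomorphic if the wait never ends. When the wait ends, each tree keeps its own
version, dissolves the others, and rebuilds them. A correct opponent must keep
some version forever, and is forced to copy it. The use of one persistent piece to
commit the opponent comes from Goncharov's construction~\cite{Gon80}.

A \define{position} in a finite tree is a cone together with a side, left or
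right. The one-point extensions of the tree are obtained by choosing a position
and a hue, and adding a leaf as the sibling of that cone on that side. The empty
tree has a single position. Any position in a substructure is induced by a
position in the whole tree: take the least cone containing the given one.

A tree is \define{generic} if it realizes every one-point extension of each of its
finite substructures. By back-and-forth, an isomorphism between finite
substructures of two generic trees extends to an isomorphism of the trees, which
can be taken computable if the trees are. We also use that substituting a nonempty
tree for a leaf gives a tree, and that isomorphisms of the pieces combine to an
isomorphism of the results.

\begin{definition}
A \define{script} is a computable chain
$\emptyset=Z_0\subseteq Z_1\subseteq\cdots$ of finite trees with infinite union in
which every step is safe, even after we imagine an extra point of hue $0$ at the
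left end and one of hue $1$ at the right end.
\end{definition}

For $p\geq2$ and a possibly empty tree $Z$, the \define{box} $\bx_p(Z)$ is the
tree
\[
(x\,(y_1\,(\cdots(y_p\,(x'\,(Z\ x'')))\cdots))),
\qquad h(x)=h(x'')=1,\quad h(y_i)=2,\quad h(x')=0.
\]
We call $Z$ its \define{content} and $x$ its \define{head}. A box begins with a
$p$-marker, and it is the least cone containing the first two points of that
marker. While building a script we \define{hold} some disjoint cones that are
boxes. The \define{skeleton} is what remains after deleting all points of the held
boxes except their heads. A position in the skeleton gives a position in the whole
tree that is not inside any held box.

\begin{lemma}\label{lem:operations}
Each of the following can be done in finitely many steps of a script, without
changing the other held boxes.
\begin{enumerate}
\item \define{Sweep}: realize all one-point extensions of the current skeleton by
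new points of the skeleton.
\item \define{Create} a held box $\bx_p(\emptyset)$ on new points, with its head
at a given position of the skeleton.
\item \define{Advance} a held box from $\bx_p(Z_t)$ to $\bx_p(Z_{t+1})$, where
$(Z_t)$ is a script.
\item \define{Release} a held box: separate all of its consecutive points, and
stop holding it.
\end{enumerate}
If only these operations are used, every run of length at least $2$ is the set
$\{y_1,\dots,y_p\}$ of a held box or a run in the content of a held box.
\end{lemma}
\begin{proof}
A given position lies between two neighbors $u<v$, possibly imaginary. Add there a
leaf $z$ of a hue other than $h(u)$ and $h(v)$. Next add a left sibling of $z$ of
the hue other than $h(u)$ and $h(z)$. Then add a new left sibling of $z$ of hue
$h(u)$. These three safe steps realize all hues at the given position. Repeating
this gives (1).

For (2), obtain in this way a leaf $x$ of hue $1$. If its right neighbor does not
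have hue $2$, add a right sibling of $x$ of hue $2$. Now add $x'$ as a new right
sibling of $x$, then $x''$ as the right sibling of $x'$, and finally all of
$y_1,\dots,y_p$ in one step.

Operation (3) is one safe step, since the neighbors of the content have hues $0$
and $1$. For (4), in one step insert into each gap $(u,v)$ of the box a right
sibling of $u$ of a hue other than $h(u)$ and $h(v)$. The last claim holds because
a safe step never enlarges an existing run, and releasing a box cuts all of its
runs into single points.
\end{proof}

\begin{theorem}\label{thm:dimension}
For every oracle $X$ and every finite $n\geq1$, the $\Sigma$-small class $\TT$ has
a member with exactly $n$ $X$-computable copies up to $X$-computable isomorphism.
\end{theorem}

\begin{proof}
For $n=1$ take a generic tree. Let $n\geq2$. Nodes are now finite strings over
$\{\infty\}\cup\omega$. Computably assign to the nodes $\sigma$ numbers
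$p_\sigma,q_\sigma\geq2$, all distinct. A node of length $2e$ works against
$\B_e$. The odd lengths are matched computably with the triples $(e,i,j)$, where
$e\in\omega$ and $i\neq j$ are in $\{1,\dots,n\}$.

\step{Definition of the scripts.}
For every node $\sigma$ and $1\leq i\leq n$ we define a script
$(Z^{\sigma,i}_t)_t$, which proceeds in rounds $r=0,1,\dots$. Fix $\sigma$. Define
counters by $t_j(0)=0$ and
\[
t_j(r+1)=\begin{cases}
t_j(r)+1&\text{if $j=n$ or }
\bigl|Z^{\sigma\infty,j}_{t_j(r)+1}\bigr|<
\bigl|Z^{\sigma\infty,j+1}_{t_{j+1}(r)}\bigr|,\\
t_j(r)&\text{otherwise,}
\end{cases}
\]
and let $E_j(r)=\bx_{p_\sigma}(Z^{\sigma\infty,j}_{t_j(r)})$. In round $r$ the
script $Z^{\sigma,i}$ sets up $n$ \define{main boxes}, isomorphic to
$E_1(r),\dots,E_n(r)$, and one \define{side box}. Their heads occur in this order
and form a fixed tree with $n+1$ leaves, the same for all $i$ and $r$. The $i$th
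main box is the script's \define{own box}. The round has three parts.
\begin{enumerate}
\item If $r=0$, create the own box $\bx_{p_\sigma}(\emptyset)$. If $r>0$, release
all other boxes, and advance the own box if $t_i(r)>t_i(r-1)$.
\item Create the other main boxes $\bx_{p_\sigma}(\emptyset)$ and the side box
$\bx_{q_\sigma}(\emptyset)$ in the required positions. For each $j\neq i$, advance
the $j$th main box $t_j(r)$ times along a copy of the script $Z^{\sigma\infty,j}$.
Then sweep.
\item Perform the test below. If it succeeds, go to round $r+1$. If it fails,
advance the side box once along the script $Z^{\sigma r,i}$, sweep, and repeat
this part.
\end{enumerate}
Points in the content of the own box or of a side box keep the names that they
have in $Z^{\sigma\infty,i}$ or $Z^{\sigma r,i}$. All other points receive new
names of the form $\langle\sigma,\dots\rangle$. In particular, the head of a $j$th
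main box created in round $r$ is named $\langle\sigma,r,j\rangle$.

\step{Definition of the test.}
Let $s$ be the number of tests that the script has performed so far.
\begin{itemize}
\item If $|\sigma|=2e$, the test succeeds if $\B_{e,s}$ has a $p_\sigma$-marker
and, for the least one, the least cone of $\B_{e,s}$ containing its first two
points is isomorphic to some $E_j(r)$.
\item If $|\sigma|$ is matched with $(e,i',j')$, the test succeeds if
$\varphi_{e,s}(\langle\sigma,0,i'\rangle)=\langle\sigma,r,i'\rangle$.
\end{itemize}
A script consults step $t>0$ of a script at a successor node only after making
more than $t$ steps itself. So all the $Z^{\sigma,i}_t$ are defined simultaneously
and computably by recursion on $t$. Each script sweeps infinitely often, so its
union $\A^{\sigma,i}$ is infinite. Let $\A^i$ be the union of the $i$th script at
the root.

\step{The limit structures.}
The tests do not depend on $i$. Let the \define{outcome} of $\sigma$ be $r$ if
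round $r$ is its last round, and $\infty$ if there is no last round. The true path
$\sigma_0\subset\sigma_1\subset\cdots$ starts at the root and follows the
outcomes. The skeleton of $\A^{\sigma,i}$ with respect to the permanently held
boxes is generic, because each of its finite subsets lies in the current skeleton
at some sweep. The permanently held boxes are
\begin{equation}\label{eq:boxes}
\begin{cases}
\bx_{p_\sigma}(\A^{\sigma\infty,i})&\text{if the outcome is }\infty,\\
E_1(r),\dots,E_n(r),\ \bx_{q_\sigma}(\A^{\sigma r,i})&\text{if the outcome is }r.
\end{cases}
\end{equation}

We claim that, for $\sigma$ on the true path, the $p_\sigma$-markers of $\A^i$ are
exactly those that begin the permanent main boxes of $\A^{\sigma,i}$. These are
markers, since no point is ever inserted into them. Conversely, by
Lemma~\ref{lem:operations} and induction on $t$, every run of length at least $2$
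in any $Z^{\tau,j}_t$ has length $p_\rho$ or $q_\rho$ for some
$\rho\supseteq\tau$. Moreover, such a run that persists for all large $t$ lies in
a permanently held box. Now follow the run of a $p_\sigma$-marker along the true
path. If $\sigma_m\subsetneq\sigma$ and the run lies in $\A^{\sigma_m,i}$, then by
its length and \eqref{eq:boxes} it lies in $\A^{\sigma_{m+1},i}$. At $\sigma$, its
length shows that it is the set $\{y_1,\dots,y_{p_\sigma}\}$ of a permanent main
box.

\step{The $\A^i$ are isomorphic.}
Fix $i$ and $j$. For each $m$, choose an isomorphism between the generic skeletons
of $\A^{\sigma_m,i}$ and $\A^{\sigma_m,j}$ that matches the heads of the boxes in
\eqref{eq:boxes}. Extend it to the finite boxes, and to the points of the infinite
box outside its content. This gives a bijection
\[
\A^{\sigma_m,i}\setminus\A^{\sigma_{m+1},i}\longrightarrow
\A^{\sigma_m,j}\setminus\A^{\sigma_{m+1},j}.
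\]
By substitution, the union of the first $m$ of these maps is an isomorphism from
$\A^i\setminus\A^{\sigma_m,i}$ onto $\A^j\setminus\A^{\sigma_m,j}$. Names in
$\A^{\sigma_m,i}$ begin with nodes extending $\sigma_m$, so
$\bigcap_m\A^{\sigma_m,i}$ is empty, and likewise for $j$. Hence the union of all
the maps is an isomorphism $\A^i\to\A^j$.

\step{The $\A^i$ are not computably isomorphic.}
Let $i\neq j$, and let $\sigma$ be the node on the true path whose length is
matched with $(e,i,j)$. Its test can succeed in at most one round. So it has a
finite outcome $r$, and $\varphi_e$ does not send $\langle\sigma,0,i\rangle$ to
$\langle\sigma,r,i\rangle$. Both $\A^i$ and $\A^j$ have exactly $n$
$p_\sigma$-markers. The $i$th from the left begins with
$\langle\sigma,0,i\rangle$ in $\A^i$, and with $\langle\sigma,r,i\rangle$ in
$\A^j$. So $\varphi_e$ is not an isomorphism $\A^i\to\A^j$.

\step{There are no further computable copies.}
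Let $\B_e\cong\A^1$ and $\sigma=\sigma_{2e}$. Then $\B_e$ has a least
$p_\sigma$-marker. Let $K$ be the least cone of $\B_e$ containing its first two
points. For large $s$, the cone examined by the test is $K\cap\B_{e,s}$. If
$\sigma$ had a finite outcome $r$, then $K$ would be isomorphic to one of the
finite trees $E_j(r)$, and the test would eventually succeed in round $r$. So the
outcome is $\infty$.

By downward induction on $j$, every counter $t_j(r)$ tends to infinity. For $j<n$,
we have $|E_j(r+1)|<|E_{j+1}(r)|$ from the first $r$ with $t_j(r+1)>t_j(r)$
onward. Therefore, for all large $r$,
\begin{equation}\label{eq:sizes}
|E_j(r+1)|<|E_{j'}(r)|\qquad\text{whenever }j<j'.
\end{equation}
Let $s_r$ be the value of $s$ at the test that ends round $r$. For large $r$ we
have $K\cap\B_{e,s_r}\cong E_{j(r)}(r)$ for some $j(r)$. These sets increase with
$r$, so \eqref{eq:sizes} gives $j(r+1)\geq j(r)$. Thus $j(r)$ has a final value
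$j$. Each extension $E_j(r)\subseteq E_j(r+1)$ is safe. By Lemma~\ref{lem:copy},
there is a computable isomorphism $g$ from the own box of $\A^{\sigma,j}$ onto
$K$.

Finally, take any isomorphism $f:\A^j\to\B_e$. It maps that own box onto $K$,
because the $p_\sigma$-marker is unique. For $m\leq2e$, each permanent box of
$\A^{\sigma_m,j}$ is defined without quantifiers from two points, and differs from
its content by a finite set. So the skeleton of $\A^{\sigma_m,j}$ and its image
under $f$ are computable generic trees. On each of these finitely many skeletons,
replace $f$ by a computable isomorphism that has the same image and agrees with
$f$ on the heads. On the own box of $\A^{\sigma,j}$, replace $f$ by $g$. Both $f$
and $g$ send its head to the first point of $K$. Keep $f$ on the finitely many
remaining points. By substitution, the result is a computable isomorphism
$\A^j\to\B_e$.
\end{proof}

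The tree structure lets a single marker determine both ends of a box. We do not
know how to achieve this in the classes of Section~\ref{sec:complex}.

\begin{question}
Is there a finitely colored linear order, or a cograph, of computable dimension
$2$?
\end{question}

\end{document}
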